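\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\Z{\mathbb Z}

\title{Sums of two palindromes in every short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\ge2$ and $2\sqrt x\le H\le x$, we show that the proportion of sums of two base $g$ palindromes in $[x,x+H)$ is $O(1/\sqrt{\log (H/\sqrt x)})$, and that both the bound and the threshold $\sqrt x$ are sharp. We also prove a nearly sharp lower bound for all intervals of length at least $C\log^2x$, and show that the largest gap between sums of two palindromes up to $X$ is $(\log X)^{2+o(1)}$.
\end{abstract}

\maketitle

Let $g\ge2$ be a fixed base, and write $a_i$ for the digit of $g^i$ in a nonnegative integer $a$. A positive integer $a$ with $n$ digits is a \emph{palindrome} if $a_i=a_{n-1-i}$ for all $i<n$. Banks \cite{Banks} proved that the decimal palindromes form an additive basis, and Cilleruelo, Luca and Baxter \cite{CLB} proved that three summands suffice when $g\ge5$ (see \cite{RSS} for smaller bases). They also showed that at least $Xe^{-c\sqrt{\log X}}$ integers up to $X$ are sums of two palindromes, and asked whether these sums have positive density. Zakharov \cite{Z} showed that they do not: there are at most $X/(\log X)^{1/4-o(1)}$ of them up to $X$.

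We strengthen this to an estimate for every interval, down to essentially the shortest possible length. Let $N(x,H)$ be the number of integers in $[x,x+H)$ which are sums of two palindromes, and put $\log^+=\max(\log,0)$. All implied constants depend only on $g$.

\begin{theorem}\label{main}
For any $g\ge2$ there is a constant $C$ such that, whenever $x\ge2$ and $C\log^2x\le H\le x$,
$$
\frac{H}{\sqrt{\log x}+\log^+(\sqrt x/H)}\ll N(x,H)\ll\frac{H}{\sqrt{1+\log^+(H/\sqrt x)}}.
$$
\end{theorem}

The two sides differ for short intervals because the count really does depend on the position of the interval.

\begin{theorem}\label{sharp}
Let $X$ be large and $1\le H\le X$. Each of the following holds for some $x\asymp X$:
\begin{itemize}
\item[(a)] $N(x,H)\gg H/\sqrt{1+\log^+(H/\sqrt X)}$;
\item[(b)] $N(x,H)\ll (\log\log X)^{9}H/\big(\sqrt{\log X}+\log^+(\sqrt X/H)\big)$;
\item[(c)] $N(x,H)=0$, provided that $H\le \log^2X/(\log\log X)^{40}$.
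\end{itemize}
\end{theorem}

Thus Zakharov's bound holds with the optimal exponent $1/2$ in every interval with $x^{1/2+\varepsilon}\le H\le x$. His conclusion that most integers are not sums of two palindromes holds in all intervals of length $H$ at scale $X$ precisely when $H/\sqrt X\to\infty$. For $C\log^2X\le H\le X^{1/2-\varepsilon}$, the largest density in such an interval is $\asymp1$ and the smallest is $(\log X)^{-1+o(1)}$. Finally, the largest gap $\Gamma(X)$ between consecutive sums of two palindromes up to $X$ satisfies
$$
\frac{\log^2X}{(\log\log X)^{40}}\ll\Gamma(X)\ll\log^2X.
$$
We have not optimized the powers of $\log\log X$, and we do not know whether they can be removed.

The upper bound uses the digit swap of \cite{Z}. The idea of recovering the summands digit by digit from the two ends comes from \cite{CLB}. For the lower bound we run this procedure in the opposite direction, from the middle outwards, and observe that each step loses only $O(1)$ partial solutions, whatever the digits of $x$ are. For (b) and (c) we choose the digits of $x$ so as to destroy the partial solutions one at a time.

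\medskip

Let $P_n$ be the set of palindromes with $n$ digits. Let $Q_n\supset P_n$ be the set of numbers given by symmetric strings of $n$ digits, with leading zeros allowed, so that $|Q_n|=g^{\lceil n/2\rceil}$. For $p\in Q_n$, let $p^{(i)}\in Q_{n-2i}$ be obtained by deleting $i$ digits at each end. We call $s=p+q$ with $p\in Q_n$ and $q\in Q_{n-d}$ a \emph{representation with shift $d$}, and we always write
$$
G=g^d,\qquad m=n-d,\qquad \ell=\lfloor m/2\rfloor.
$$

\begin{prop}\label{swap}
For $0\le d\le n$ we have $|Q_n+Q_{n-d}|\ll g^{n-d/2}\exp(-n/(64G))$.
\end{prop}

\begin{proof}
Call $i\in[0,\ell-d-2]$ a \emph{site} of $(p,q)$ if
$$
p_i,\,p_{i+d+1}\ge1,\qquad p_{i+1}=\dots=p_{i+d}=0,\qquad q_i,\,q_{i+1}\le g-2.
$$
At a site we can apply Zakharov's swap: lower $p_i$ and $p_{i+d+1}$ by one, change the zeros between them to $g-1$, raise $q_i$ and $q_{i+1}$ by one, and do the same at the mirror positions. This moves $(g+1)(g^i+g^{m-2-i})$ from $p$ to $q$. So among the representations of a given sum, the one with the least $p$ has no site.

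For a uniformly random pair, each $i$ is a site with probability at least $1/(16G)$, and at most one of any $d+1$ consecutive indices is a site. Using disjoint blocks of $2d+2$ digits, we see that the probability of having no site is at most
$$
\exp\left(-\left\lfloor\frac{\ell}{2d+2}\right\rfloor\frac{d+1}{16G}\right)\ll\exp\left(-\frac n{64G}\right).
$$
Multiplying by $|Q_n||Q_m|$ gives the claim.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We may assume that $H/\sqrt x$ is large. The length $n$ of the larger summand satisfies $g^n\asymp x$, so we may fix it. Let $i\ge0$ be minimal with $g^{n-i}\le H$, and put $\nu=n-2i\asymp\log(H/\sqrt x)$.

Suppose that $d\le\nu$ and $p+q\in[x,x+H)$. The first $i$ digits of $q$ confine $p$ to an interval of length $O(g^{n-i})$, so they leave $O(1)$ choices for the first $i$ digits of $p$. Hence the number of sums with shift $d$ is
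$$
\ll g^i|Q_\nu+Q_{\nu-d}|\ll Hg^{-d/2}\exp(-\nu/(64g^d)).
$$
The final bound also holds for $d>\nu$, since each $q$ leaves $O(H/\sqrt x)$ choices for $p$. Summing over $d$ gives $O(H/\sqrt\nu)$.
\end{proof}

Next we describe how a representation $s=p+q$ is read from its ends. For $0\le i\le\ell$, let $c_i\in\{0,1\}$ be the carry into position $i$, and put
\begin{equation}\label{defR}
R_i=\lfloor s/g^{m-i}\rfloor-G\lfloor p/g^{n-i}\rfloor-\lfloor q/g^{m-i}\rfloor.
\end{equation}
This is the number with digits $p_ip_{i+1}\dots p_{i+d-1}$, most significant first, plus the carry into position $m-i$. In particular $0\le R_i\le G$. We call $(R_i,c_i)$ the \emph{state at time $i$}. It satisfies
\begin{equation}\label{step}
p_i+q_i+c_i=s_i+gc_{i+1},\qquad gR_i+s_{m-1-i}=Gp_i+q_i+R_{i+1}
\end{equation}
for $i<\ell$, and
\begin{equation}\label{inner}
p^{(i)}+q^{(i)}+c_i=g^{m-2i}R_i+\sum_{i\le j<m-i}s_jg^{j-i}.
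\end{equation}
Conversely, (\ref{inner}) at time $i+1$ together with (\ref{step}) implies (\ref{inner}) at time $i$, by direct substitution.

\begin{prop}\label{forward}
Let $d\ge2$.
\begin{itemize}
\item[(i)] The number $s$ and the digits $p_0,\dots,p_{i-1}$ determine the state at time $i$. This state leaves at most two choices for $(p_i,\dots,p_{i+d-1})$.
\item[(ii)] Given $R_i,c_i,s_i,s_{m-1-i}$, the equations (\ref{step}) have at most one solution with $0\le R_{i+1}\le G-g$. In a representation, this inequality holds unless $p_{i+1}=\dots=p_{i+d-1}=g-1$.
\item[(iii)] The numbers $s\bmod g^i$ and $\lfloor s/g^{m-i}\rfloor$ leave $O(n)$ choices for the state at time $i$.
\end{itemize}
\end{prop}

\begin{proof}
The digits $q_0,\dots,q_{i-1}$ can be read from $s-p$ modulo $g^i$, which gives (i). In (ii) we have $q_i+R_{i+1}<G$, so the second equation in (\ref{step}) determines $p_i$, and the other unknowns follow. The last claim in (ii) follows from the description of $R_i$. By (ii), each step increases the number of possible states by at most $2g$, which gives (iii).
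\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
A longer interval can be cut into pieces of length $\asymp\sqrt x/\log^2x$, so we may assume that $H\le\sqrt x/\log^2x$. Put $K=\log(\sqrt x/H)$. Let $A$ be a large constant and let $C$ be large in terms of $A$. The implied constants below do not depend on $A$.

Choose an even $m=2\ell$ with $x/g^m\asymp A(\log x+K^2)$, and $k$ with $4g^k\le H<4g^{k+1}$. Then $0\le\ell-k\ll K$. Let $s$ be a multiple of $g^k$ with $[s-g^k,s+2g^k)\subset[x,x+H)$, and put $S=\lfloor s/g^{m-k}\rfloor$. The ratio $S/g^k\asymp x/g^m$ is large, but much smaller than $g^k$. As $V$ runs over the $k$-digit integers, $S-V$ passes at most one power of $g$. So there are $d<k$, with $G\asymp A(\log x+K^2)$, and an interval $\mathcal V$ of $k$-digit integers, with $|\mathcal V|\gg g^k$, such that
\begin{equation}\label{range}
g^{k+d-1}+G\le S-V<g^{k+d}\qquad(V\in\mathcal V).
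\end{equation}
Put $n=m+d$.

For $k\le i\le\ell$ and an integer $R$, define digits $q_{i-1},\dots,q_{i-d}$ by
$$
\sum_{j=1}^dq_{i-j}g^{j-1}\equiv\lfloor s/g^{m-i}\rfloor-R\pmod G.
$$
Call $(R,c)$ \emph{good at time $i$} if the following hold:
\begin{itemize}
\item $0\le R\le G-g$;
\item the words $q_{i-1}\dots q_{i-d}$ and $s_{i-1}\dots s_{i-d}$ differ, and $c$ is $1$ if the first is lexicographically larger and $0$ otherwise;
\item (\ref{inner}) holds with $(R_i,c_i)=(R,c)$ for some $p^{(i)}\in Q_{n-2i}$ and $q^{(i)}\in Q_{m-2i}$.
\end{itemize}
At time $\ell$, equation (\ref{inner}) says that $R-c\in Q_d$. If $s_{\ell-1}>0$, take $c=0$ and choose the last digit of $R-c$ so that $q_{\ell-1}=0$. Otherwise take $c=1$ and arrange that $q_{\ell-1}=g-1$. This gives at least $g^{d/2-1}-g$ good states.

Now let $(R,c)$ be good at time $i>k$. Except for at most $g$ values of $R$, the shorter words $q_{i-2}\dots q_{i-d}$ and $s_{i-2}\dots s_{i-d}$ also differ. Let $c'$ be $1$ if the first is larger and $0$ otherwise. Then $c=1$ exactly when $q_{i-1}+c'>s_{i-1}$, so $p_{i-1}=s_{i-1}+gc-q_{i-1}-c'$ is a digit. The number
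$$
R'=(Gp_{i-1}+q_{i-1}+R-s_{m-i})/g
$$
is an integer in $[0,G)$, and the word attached to it at time $i-1$ begins with $q_{i-2}\dots q_{i-d}$. Since (\ref{step}) holds, $(R',c')$ is good at time $i-1$ unless $R'>G-g$. The map $(R,c)\mapsto(R',c')$ is injective by Proposition \ref{forward}(ii). So we lose $O(1)$ good states in each of $O(K)$ steps. As $A$ is large, there are $\gg\sqrt G$ good states at time $k$.

For each of them, fix $p^{(k)}$ and $q^{(k)}$ as in (\ref{inner}). Take any $V\in\mathcal V$ with $V\equiv S-R\pmod G$, and put $U=(S-R-V)/G$. By (\ref{range}), $U$ has exactly $k$ digits. Extend $p^{(k)}$ and $q^{(k)}$ to $p\in P_n$ and $q\in P_m$ with leading digits $U$ and $V$. Then
$$
p+q=s-cg^k+(p\bmod g^k)+(q\bmod g^k)\in[x,x+H).
$$
For a fixed state, $U$ runs over an interval of length $\asymp g^{k-d}$. Discard $U$ if its last $k-d$ digits contain $d-1$ consecutive digits $g-1$. This removes a proportion $O(k/G)\le1/2$, and leaves $\gg g^k/\sqrt G$ pairs $(p,q)$ in all.

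Apply Proposition \ref{forward} to the sum of such a pair, using (i) for the first $d$ and the last $d$ digits of $U$ and (ii) in between. We see that the sum leaves at most four choices for $U$, and hence for $V$. Since $V$ determines the good state, it determines the pair. Thus $N(x,H)\gg H/\sqrt G$.
\end{proof}

The upper bound is attained when the leading digits of the sum allow no carries.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
For $H\ge X^{2/3}$ this follows from Theorem \ref{main}. The case $H<g^4\sqrt X$ follows from the case $H=g^4\sqrt X$ by the pigeonhole principle. In the remaining range put $K=\log(H/\sqrt X)$. Take an even $n$ with $X\le g^n<g^2X$, take $d$ minimal with $G\ge AK$ for a large constant $A$, and define $i$ by $g^{m-i}\le H<g^{m-i+1}$. Then $i>0$ and $0<n/2-i-d\ll K$.

Consider the pairs $(p,q)\in P_n\times P_m$ with
$$
p_0=\dots=p_{d-1}=1,\qquad p_{j+d}=g-1-q_j\quad(j<i),\qquad p_{i+d}=q_i=0,
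$$
such that the free digits $p_j$, $i+d<j<n/2$, do not contain $d-1$ consecutive digits $g-1$. The last condition removes a proportion $O(K/G)\le 1/2$, so there are $\gg H/\sqrt G$ pairs. There is no carry into position $m-i$, so all the sums lie in one interval of length $g^{m-i}$. The displayed conditions recover $p_0,\dots,p_{i+d}$ recursively from the last digits of the sum. Proposition \ref{forward} then leaves at most two choices for $p$. So the interval contains $\gg H/\sqrt K$ distinct sums.
\end{proof}

It remains to construct intervals with few sums. From now on $n=2h$ satisfies $X\le g^n<g^2X$, and
$$
L=\lceil\log n\rceil,\qquad E=L^2,\qquad W=E^2,\qquad M=\operatorname{lcm}\{g^d-1:1\le d\le E\}.
$$
Note that $M\le g^{E(E+1)/2}$. We first remove the shifts $d>E$, using a perturbation which will not affect our treatment of the smaller shifts.

\begin{prop}\label{large}
Suppose that $s<g^n$ has the digit $g-1$ in all positions in $[h-10W,h-L)$ and $[h+L,h+10W)$. Then the proportion of $t\in[0,g^{3W})$ for which $s-tMg^{h+L}$ has a representation with shift greater than $E$ is $O(n^{-10})$.
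\end{prop}

\begin{proof}
Only the digits in positions $[h+L,h+4W)$ depend on $t$. Fix $d>E$. We show that it accounts for a proportion of $t$ smaller than any fixed power of $1/n$.

Suppose that $d\ge3W$. Group the values of $t$ according to the digits outside $[h,h+W)$. There are $O(Mg^{2W+L})$ groups, so it suffices to show that each has $O(n)$ values with a representation. Put $i=\max(0,h-W-d)$. Within a group, there are $O(n)$ choices for $c_i$ and $p_i,\dots,p_{i+2W-1}$. This follows from Proposition \ref{forward} if $i>0$, and from $q<g^{n-3W}$ if $i=0$. Each choice determines $q_i,\dots,q_{i+2W-1}$, and so, by symmetry, all digits of $q$ in positions $[h-W,h+W)$. Given the carry into position $h-W$, we then find the digits of $p$ in $[h-W,h)$, and by symmetry those in $[h,h+W)$. This determines $t$.

Suppose that $E<d<3W$, and put $i=h-10W$. There are $O(n)$ choices for the state at time $i$, independently of $t$. At a position where the sum has the digit $g-1$, the carry cannot change from $0$ to $1$. So there are $O(W(2g)^L)=n^{O(1)}$ choices for the sequence $p_j+q_j$, $i\le j<m/2$. Fix these choices and reduce (\ref{inner}) modulo $G-1$, using $g^{n-1-j}\equiv g^{m-1-j}$. The only unknown left on the left-hand side is the number $\Pi$ formed by the $d$ digits of $p$ in positions $[m-\ell,n-\ell)$. We obtain
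$$
\Pi\equiv a-tMg^b\pmod{G-1}
$$
with fixed $a$ and $b$. Put $M'=\gcd(M,G-1)$ and $\Delta=(G-1)/M'$. Then $\Pi$ lies in a fixed class modulo $M'$, and $\Pi$ determines $t$ modulo $\Delta$. Let $u$ be maximal with $g^{2u}\le M'$. The $2u$ central digits of $p$ are determined by this class and the other digits of $\Pi$ (compare \cite{BS}). By symmetry there are therefore $O(g^{d/2-u})=O(\sqrt\Delta)$ choices for $\Pi$. As $\Delta<g^{3W}$, the proportion of $t$ in question is at most $n^{O(1)}\Delta^{-1/2}$.

Finally, we use the classical fact \cite{BV} that for $d>2$, after removing at most one prime factor, which divides $d$, the cyclotomic value $\Phi_d(g)$ is a product of primes modulo which $g$ has order $d$. These primes do not divide $M$. Hence $\Delta\ge\Phi_d(g)/d\gg g^{\varphi(d)}/d$, which exceeds any fixed power of $n$ since $d>L^2$.
\end{proof}

For the shifts $1\le d\le E$ we use the complementary digits
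$$
\alpha_i=g-1-s_i,\qquad\beta_i=g-1-s_{n-1-i},\qquad w_i=g-1-q_i,
$$
where $s<g^n$. Then (\ref{step}) becomes
\begin{equation}\label{comp}
p_i+\alpha_i+c_i=w_i+gc_{i+1},\qquad R_{i+1}=gR_i-Gp_i+w_i-\beta_{i+d}.
\end{equation}
Since $R_{i+1}\le G$, we have the rule
\begin{equation}\label{edge}
R_i=G,\ \beta_{i+d}=0\quad\Longrightarrow\quad\alpha_i+c_i=1,\ R_{i+1}=G,\ c_{i+1}=1.
\end{equation}
Define $B_j\in\Z/M\Z$, and the \emph{label} $\mu_i\in\Z/(G-1)\Z$ of a representation at time $i$, by
$$
B_j=\sum_{j\le u<h+E}\beta_ug^{-u-1},\qquad\mu_i=-B_0+\sum_{u<i}(w_u-p_u)g^{-u-1}.
$$
Induction using (\ref{comp}) gives
\begin{equation}\label{label}
R_i\equiv g^i(\mu_i+B_{i+d})\pmod{G-1}.
\end{equation}
If $c_i=\alpha_i=0$, then $c_{i+1}=0$ and the label does not change.

A \emph{buffer} is a stretch of $3W$ indices on which $\alpha$ vanishes, while $\beta$ vanishes on the first and last thirds but not identically. Since $g^W>M$, we can choose a buffer whose contribution to the sums $B_j$ is any prescribed residue. \emph{The carry at the end of a buffer is always zero.} Indeed, while a carry persists we have $p_i=g-1$ and $w_i=0$, so
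\begin{equation}\label{grow}
G-R_{i+1}=g(G-R_i)+\beta_{i+d}.
\end{equation}
This would make $R$ negative within $d+1$ further steps once a nonzero $\beta$ has been read.

We now compute the effect of a single digit $\alpha_i=1$.

\begin{prop}\label{pulse}
Suppose that $\alpha_i+c_i=1$ and that $\alpha$ vanishes from $i+1$ to the end of a buffer starting at or after $i$. Put $y_0=G-R_i$ and $y_{\tau+1}=gy_\tau+\beta_{i+d+\tau}$, and define $j$ by $y_j\le G<y_{j+1}$. Then the label at the end of the buffer is
$$
\mu'=\mu_i+g^{-i}\big((g+1)g^{-j-1}-1\big).
$$
Moreover, $c_{i+j+1}=0$ and $R_{i+j+1}\ge2G+g-1-y_{j+1}$.
\end{prop}

\begin{proof}
Let $j'\ge0$ be minimal with $c_{i+j'+1}=0$. The first $j'$ steps have $p=g-1$ and $w=0$, so $y_{j'}=G-R_{i+j'}\le G$ by (\ref{grow}). The next step has $p\le g-2$ and $w=p+1$, so
$$
G\ge R_{i+j'+1}\ge gG-y_{j'+1}-(G-1)(g-2)+1=2G+g-1-y_{j'+1}.
$$
Hence $y_{j'+1}>G$ and $j'=j$. Adding up the changes in the label gives the formula for $\mu'$.
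\end{proof}

With $y=y_0$, we can rewrite the conclusion modulo $G-1$ as
\begin{equation}\label{f}
y\equiv1-g^i(\mu_i+B_{i+d}),\qquad g^i(\mu'+B_{i+d})\equiv f(y):=(g+1)g^{-j-1}-y.
\end{equation}
Call the $d+2$ values $0,1,g,\dots,G$ of $y$ \emph{special}, and the other values in $[0,G]$ \emph{ordinary}. Note that $g^\tau y\le y_\tau<g^\tau(y+1)$. So if $g^{u-1}<y<g^u$, then $j=d-u$ and
$$
f(y)=g^u+g^{u-1}-y,
$$
whatever $\beta$ is. Thus $f$ permutes the ordinary values, which are distinct modulo $G-1$. If $y=g^u$, then $f(y)=g^{u-1}$ when $\beta_{i+d+\tau}=0$ for all $0\le\tau<d-u$, and $f(y)=g^{u+1}$ otherwise. In any case, special values are sent to residues of the form $g^u$ or $(g+1)g^u$, and there are at most $2d$ of these.

We build $s$ from the middle outwards. First we choose the $2L$ central digits. Next we set $\alpha_i=\beta_i=0$ for $h-10W\le i<h-L$. Then we attach blocks of pairs $(\alpha_i,\beta_i)$ at smaller and smaller indices. Each block is described in increasing order of index and ends with a buffer, and unspecified entries are zero.

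At the very end we subtract $tMg^{h+L}$, as in Proposition \ref{large}. This changes neither $\alpha_i$ for $i<h$, nor $B_j$ for $j\le h-4W$ or $j\ge h-L$. So our conclusions about shifts $d\le E$ will hold for every $t$. The two leading digits of $s$ will be $g-1$. Then $s\ge g^{n-1}+g^{n-2}$, so if $s$ is a sum of two palindromes, either the larger has $n$ digits or both have $n-1$ digits.

\begin{prop}\label{kill}
Let $1\le D\ll L$. One can choose the central digits and attach $O(D^2g^{D/2})$ blocks of length $O(W)$ so that the following hold, whatever the remaining digits are. First, $s$ lies in neither $Q_n+Q_n$ nor $Q_{n-1}+Q_{n-1}$. Second, there are fixed sets $\Lambda_d\subset\Z/(g^d-1)\Z$, $1\le d\le E$, with
$$
|\Lambda_d|\ll d^2g^{d/2},\qquad\Lambda_d=\emptyset\quad\text{for }d\le D,
$$
such that any representation with shift $d$ which enters the constructed part with carry $0$ does so with a label in $\Lambda_d$.
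\end{prop}

\begin{proof}
Choose the central digits uniformly at random. For $0\le d\le2L$, equation (\ref{inner}) at time $h-L$ asks for an element of $Q_{2L}+Q_{2L-d}+\{0,1\}$ in a uniformly random class modulo $g^{2L-d}$, and this element determines $R_{h-L}$. By Proposition \ref{swap} and Markov's inequality, with probability at least $1/2$ the number of such elements is
$$
\ll(d+1)^2g^{d/2}\exp(-L/(32g^d))
$$
for all these $d$ at once. In particular there are none for $d\le d_*$, where $d_*\to\infty$ with $n$. The same argument rules out $Q_{n-1}+Q_{n-1}$ with probability $1-o(1)$. Fix central digits with both properties. For $d>2L$, equation (\ref{inner}) leaves $O(g^{d/2})$ values of $R_\ell$. By (\ref{label}) we obtain initial sets $\Lambda_d$ of size at most $C_0d^2g^{d/2}$, where $C_0=O(1)$, which are empty for $d\le d_*$.

Suppose that currently $|\Lambda_d|\le2C_0d^2g^{d/2}$ for all $d$, and let $e\le D$ be minimal with $\Lambda_e\ne\emptyset$. Attach a block starting at an index $i$, with $\alpha_i=1$ and $\beta_{i+2e-2}=1$, followed by a buffer. The buffer lets us choose $B_i$ freely. By (\ref{f}), the new $\Lambda_d$ may be taken to have at most
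$$
\#\{y\in[0,G]:f(y)\in g^i(\Lambda_d+B_{i+d})\}
$$
elements. So empty sets stay empty, and $|\Lambda_d|$ grows by at most $d+2$.

For $d=e$ we have $f(0)=g+1$ (here $j=2d-1$), $f(1)=g$, $f(g)=g^2$, and $f(g^u)=g^{u-1}$ for $2\le u\le d$. So the residue $1$ has no preimage, and only residues in $[2,g^2]$ can have more than one. Since $0<|\Lambda_e|<(g^e-1)/g^2$, we can choose $B_i$ modulo $g^e-1$ so that $g^i(\Lambda_e+B_{i+e})$ contains $1$ but none of $2,\dots,g^2$. Then $|\Lambda_e|$ strictly decreases.

Subject to this congruence, choose $B_i$ uniformly modulo $M$. Modulo $g^d-1$, it is then uniform in a class modulo $g^{\gcd(d,e)}-1$. If $e<d<2e$, then $\gcd(d,e)\le d/3$. So $g^i(\Lambda_d+B_{i+d})$ contains a residue $g^u$ or $(g+1)g^u$ with probability $O(d^3g^{-d/6})$. As $e>d_*$, some choice avoids this for all such $d$, and then none of these sets grows.

Thus $\Lambda_d$ grows only in steps with $e\le d/2$. Its total growth is at most
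$$
(d+2)\sum_{d_*<e\le d/2}2C_0e^2g^{e/2}\le C_0d^2g^{d/2},
$$
so the assumed bound persists. After $O(D^2g^{D/2})$ steps, all sets with $d\le D$ are empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Put $K=\log^+(\sqrt X/H)$. If $K\le\sqrt{\log X}$, the claim follows by averaging from $N(X,X)\ll X/\sqrt{\log X}$. Otherwise apply Proposition \ref{kill} with $g^{D/2}\asymp K/L^6$, and attach one more buffer, starting at an index $i$. If the constant in the choice of $D$ is small enough, then $i\ge n/4$ and $g^i\ge H$. Choose $t$ and the $2i$ remaining digits uniformly at random, except that the two leading digits are $g-1$.

There is no representation with shift $d\le D$. Fix $t$, and let $D<d\le E$. By Proposition \ref{pulse}, the change of label in the last buffer takes at most $d+1$ values. So by (\ref{label}) there are $O(d|\Lambda_d|)$ choices for $R_i$. By (\ref{defR}), each determines $\lfloor q/g^{m-i}\rfloor$ modulo $G$, and so leaves at most $g^{2i}/G$ choices for the first $i$ digits of $p$ and $q$. Together with $R_i$, these determine $s$. Using Proposition \ref{large} for the larger shifts, we see that $s$ is a sum of two palindromes with probability
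$$
\ll n^{-10}+\sum_{d>D}d^3g^{-d/2}\ll L^9/K.
$$
Hence some interval of length $g^i$, and so some interval of length $H$, has density $O(L^9/K)$.
\end{proof}

To get an empty interval we must also destroy the remaining representations with $D<d\le E$. There is no room to empty these sets $\Lambda_d$, but only a few of their labels can be reached from a given short interval. We remove these labels with blocks which leave the other reachable labels unchanged.

Let $k$ be minimal with $g^k\ge\log^2X/(\log\log X)^{40}$, and let $D$ be minimal with $g^D\ge g^kL^{20}$. Apply Proposition \ref{kill}; this uses $O(L^6g^{D/2})=o(n)$ indices. For $B^*\in\Z/M\Z$ and $D<d\le E$ put
$$
J_d=\{-B^*+g^{-k-1}z:|z|<g^{k+1}\}\subset\Z/(g^d-1)\Z.
$$
For a uniformly random $B^*$, the expected size of $J_d\cap\Lambda_d$ is $O(d^2g^{k-d/2})$. So we can fix $B^*$ such that
\begin{equation}\label{few}
\sum_{D<d\le2D}|J_d\cap\Lambda_d|\le g^{k/2},\qquad J_d\cap\Lambda_d=\emptyset\quad(2D<d\le E).
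\end{equation}

\begin{prop}\label{surgery}
Let $D<e\le2D$ and $\mu^*\in J_e$. One can attach a block of length $O(W)$ with the following property. If a representation with shift $d\in(D,E]$ enters the block with carry $0$ and label $\mu\in J_d$, then $(d,\mu)\ne(e,\mu^*)$, and it leaves the block with label $\mu$.
\end{prop}

\begin{proof}
The block has four parts.
\begin{itemize}
\item It starts at an index $i$, with $\alpha_i=1$ and $\beta_{i+e}=1$.
\item Next comes a buffer, whose contribution to $B_i$ cancels that of $\beta_{i+e}$.
\item Next comes a stretch $[a,b)$ with $\beta=0$. Here $\alpha$ consists of a word of length $W$, at least $2E$ zeros, a digit $\alpha_{i'}=1$, and $2E$ more zeros. We choose the word so that $\sum_{a\le u<b}\alpha_ug^u\equiv-g^i\pmod M$.
\item It ends with a buffer, which lets us choose $B=B_i=B_a$ freely.
\end{itemize}
By padding with zeros we arrange that $i\equiv k+1$ and $i'\equiv k\pmod e$.

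For a label $\mu$ put $y^*\equiv1-g^i(\mu+B)\pmod{G-1}$. Call $\mu$ \emph{unsafe} if $y^*$ is congruent to a number within distance $g^{d-e-1}$ of a special value, or if $\mu+B\equiv(g+1)g^{-i'-1}$. We claim that the block preserves all other labels.

Let $r$ denote reversal of $d$-digit words. It induces an involution of $\Z/(G-1)\Z$ with $r(gz)=g^{-1}r(z)$. Let $\mu$ be safe, and take $y^*\in[0,G)$. By (\ref{f}), we have $G-R_i=y^*$ if $d\le e$, and $G-R_i=y^*+g^{d-e-1}$ if $d>e$. In both cases $y^*$ and $G-R_i$ lie in the same interval $(g^{u-1},g^u)$. So Proposition \ref{pulse} gives $g^i(\mu_a+B)\equiv g^u+g^{u-1}-y^*$. This number is obtained from $G-y^*$ by changing its $d-u$ leading digits $g-1$ to zeros and raising the next digit by one. That is, its reversal is $r(G-y^*)+1$. Therefore
\begin{equation}\label{rev}
r(\mu_a+B)\equiv r(\mu+B)+g^i.
\end{equation}

Now consider a step $u\in[a,b)$ with $R_u,R_{u+1}<G$. By (\ref{comp}), the word $R_{u+1}$ is obtained from $R_u$ by deleting its leading digit $p_u$ and appending $w_u$. Hence
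\begin{equation}\label{rev2}
g^{u+1}\big(r(R_{u+1})+c_{u+1}\big)\equiv g^u\big(r(R_u)+c_u\big)+\alpha_ug^u,
\end{equation}
and $g^ur(R_u)\equiv r(\mu_u+B)$ by (\ref{label}). Also, a carry survives at most $d$ consecutive such steps with $\alpha=0$, since each deletes a digit $g-1$ and appends a zero.

We check that $R_u<G$ throughout $[a,b)$. If $R_u=G$ for some $u<i'$, then (\ref{edge}) gives $R_{i'}=G$ and $\alpha_{i'}+c_{i'}=2$, contradicting (\ref{edge}). It follows that the carry vanishes at times $i'-1$ and $i'$, and that
$$
r(\mu_{i'}+B)\equiv r(\mu+B)-g^{i'}
$$
by (\ref{rev}) and (\ref{rev2}). If $R_{i'}=G$, then the left-hand side is $r(g^{-i'})=g^{i'-1}$. This gives $\mu+B\equiv(g+1)g^{-i'-1}$, which is excluded. Finally, if $R_u=G$ with $u>i'$, then $c_u=1$ by (\ref{edge}). This forces $p_{u-1}=g-1$ and $w_{u-1}=0$, so $R_{u-1}=G$, and we descend to the previous case.

So (\ref{rev2}) applies until the carry after $i'$ has vanished. By the choice of $\alpha$, its total contribution cancels the term $g^i$ in (\ref{rev}). This proves the claim.

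It remains to choose $B$. For $d=e$, fix $B$ modulo $G-1$ so that $\mu^*$ has $y^*=G/g$. A representation with this label would have $y_1=G+1$ in Proposition \ref{pulse}, hence $R_{i+1}\ge G$ and $c_{i+1}=0$. This contradicts (\ref{edge}). Since $i\equiv k+1\pmod e$, the other labels in $J_e$ have $0<|y^*-G/g|<2g^{k+1}=o(G)$. They are safe, because the unsafe values of $y^*$ are the special ones and $-g$.

Subject to this congruence, choose $B$ uniformly modulo $M$. Modulo $G-1$ it is uniform in a class modulo $\gamma=g^{\gcd(d,e)}-1$.

If $D<d<e$, then $d\nmid e$, so $\gamma\le\sqrt G$. There are $O(d)$ unsafe values of $\mu+B$. Since $g^{k+1}J_d$ is an interval, each lies in $J_d+B$ with probability $O((g^k+\gamma)/G)$.

If $e<d\le E$, then $\gamma\le g^{d-e}$. The unsafe values of $y^*$ lie in $O(d)$ intervals of length $O(g^{d-e})$. So each of the $O(g^k)$ labels in $J_d$ is unsafe with probability $O(dg^{-e})$.

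The total probability of failure is $O(E^2(g^{k-D}+g^{-D/2}))=o(1)$, so a suitable $B$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Attach one block from Proposition \ref{surgery} for each $e\in(D,2D]$ and each $\mu^*\in J_e\cap\Lambda_e$. By (\ref{few}), this uses $O(Wg^{k/2})=o(n)$ indices. Attach a last buffer. Let $\alpha_0,\dots,\alpha_{k-1}$ be arbitrary, put $\beta_k=g-1$, and set all remaining entries to zero. Choose the last buffer so that $B_0=B^*$. For each $t$, the resulting numbers $s$ form an interval of length $g^k$.

Proposition \ref{kill} excludes $Q_{n-1}+Q_{n-1}$ and all shifts $d\le D$. Suppose that $s$ has a representation with shift $d\in(D,E]$. The first $k$ digits of $s$ are followed by $0$ and $g-1$, and $q<g^{n-k-2}$. Hence $p_k=0$, and so $c_{k+1}=0$. By the definition of the label, $\mu_{k+1}\in J_d$. This label is preserved by all the blocks from Proposition \ref{surgery}, so it also lies in $\Lambda_d$. By (\ref{few}), it is then one of the labels which these blocks exclude, a contradiction.

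Finally, $g^k\le n^2$, so by Proposition \ref{large} we can choose $t$ such that no number in the interval has a representation with shift greater than $E$. This interval contains no sum of two palindromes.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Banks} W. D. Banks, \emph{Every natural number is the sum of forty-nine palindromes}, Integers \textbf{16} (2016), Paper No. A3.

\bibitem{BS} W. D. Banks and I. E. Shparlinski, \emph{Prime divisors of palindromes}, Period. Math. Hungar. \textbf{51} (2005), 1--10.

\bibitem{BV} G. D. Birkhoff and H. S. Vandiver, \emph{On the integral divisors of $a^n-b^n$}, Ann. of Math. (2) \textbf{5} (1904), 173--180.

\bibitem{CLB} J. Cilleruelo, F. Luca and L. Baxter, \emph{Every positive integer is a sum of three palindromes}, Math. Comp. \textbf{87} (2018), 3023--3055.

\bibitem{RSS} A. Rajasekaran, J. Shallit and T. Smith, \emph{Sums of palindromes: an approach via automata}, arXiv:1706.10206.

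\bibitem{Z} D. Zakharov, \emph{Most integers are not a sum of two palindromes}, arXiv:2402.10808.

\end{thebibliography}

\end{document}
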